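\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Sharp bounds on the singular values of random matrices with heavy-tailed columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an $n\times N$ matrix $A$ with independent columns $X_i$ whose one-dimensional marginals have bounded moments of some order $p>2$. We show that if $|X_i|\le K\sqrt n$, then the empirical covariance matrix converges at the Bai--Yin rate $\sqrt{n/N}$. This was known for $p>4$ and was an open problem for $p=4$. For $2<p\le 4$ we find the optimal dependence on $K$, remove the logarithmic factor from Tikhomirov's estimate for unbounded vectors, and give a dimension-free form of that estimate. We also determine, up to constant factors, the sparsity for which $A/\sqrt n$ has the Restricted Isometry Property. This closes the gap between the upper and lower bounds of Gu\'edon, Litvak, Pajor and Tomczak-Jaegermann.
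\end{abstract}

\section{Introduction and main results}

Throughout, $X_1,\dots,X_N$ are independent random vectors in $\R^n$, and $A$ is the $n\times N$ matrix having them as columns. They need not be centered or identically distributed. For $I\subset\{1,\dots,N\}$ we write $A^I$ for the submatrix with columns $X_i$, $i\in I$. We return to two problems studied by Gu\'edon, Litvak, Pajor and Tomczak-Jaegermann \cite{GLPT}: to locate the singular values of all the matrices $A^I$ with a given number of columns, and to locate those of $A$ itself. For $p>2$ we use either the tail condition, with a parameter $\tau\ge1$,
\begin{equation}\label{weak}
 \p(|\la X_i,a\ra|\ge t)\le \tau t^{-p}\qquad (i\le N,\ a\in S^{n-1},\ t>0),
\end{equation}
or the moment condition
\begin{equation}\label{strong}
 \E|\la X_i,a\ra|^p\le 1\qquad (i\le N,\ a\in S^{n-1}).
\end{equation}
Condition (\ref{strong}) implies (\ref{weak}) with $\tau=1$. After rescaling, (\ref{weak}) implies (\ref{strong}) for each smaller exponent.

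The first problem concerns the Restricted Isometry Property (RIP) of Cand\`es and Tao \cite{CT}. The isometry constant $\delta_m(A/\sqrt n)$ is the least $\delta\ge0$ such that the spectrum of $(A^I)^\top A^I/n$ lies in $[1-\delta,1+\delta]$ whenever $|I|\le m$. It can be small only if all columns have length close to $\sqrt n$, so, as in \cite{GLPT}, we put
$$
 P(\theta)=\p\Big(\max_{i\le N}\Big|\frac{|X_i|^2}{n}-1\Big|\ge\theta\Big).
$$
Subexponential columns were treated in \cite{ALPT3}. Under (\ref{weak}) with $p>4$, RIP was obtained in \cite[Section 3]{GLPT} for $m$ of order $n(n/N)^{4/(p-4)}$, up to a logarithmic loss. The examples given there only exclude exponents smaller than $2/(p-2)$. We show that $2/(p-2)$ is the correct exponent and that no logarithm is needed.

\begin{theorem}\label{RIP}
Assume (\ref{weak}) for some $p>2$. Let $n\le N$, $\theta\in(0,1)$ and
\begin{equation}\label{defm}
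 m=\Big\lfloor c_p\,\theta^{2p/(p-2)}\,n\Big(\frac{n}{\tau N}\Big)^{2/(p-2)}\Big\rfloor .
\end{equation}
Then
$$
 \p\big(\delta_m(A/\sqrt n)>\theta\big)\le P(\theta/2)+\frac{C_p\,\tau N^2}{(\theta\sqrt n)^p}.
$$
\end{theorem}

The dependence of $m$ on each of $n$, $N$ and $\theta$ is optimal. As in \cite{GLPT}, the probability bound is useful for $N$ up to order $n^{p/4}$. The more detailed Theorem~\ref{RIPfull} also applies to larger $N$.

The second problem, which originates in the work of Kannan, Lov\'asz and Simonovits \cite{KLS}, is to approximate the covariance matrix by the empirical one. Put
$$
 M=\max_{i\le N}|X_i|,\qquad
 S=\Big\|\frac1N\sum_{i=1}^N\big(X_iX_i^\top-\E X_iX_i^\top\big)\Big\| ,
$$
where $\|\cdot\|$ is the operator norm. For matrices with i.i.d.\ entries having four moments, the Bai--Yin theorem \cite{BY} gives $S$ of order $\sqrt{n/N}$. For general isotropic vectors with $M\le C\sqrt n$, Rudelson's inequality \cite{Ru} gives $\sqrt{n\ln n/N}$ once $N\ge n\ln n$, and the logarithm is necessary if only two moments are controlled. Under suitable bounds on $M$, the Bai--Yin rate was proved for subexponential marginals in \cite{ALPT1,ALPT2} and for $p>8$ in \cite{MP}. Slower rates were obtained for $p>4$ in \cite{V} and, under assumptions on marginals of all dimensions, in \cite{SV}. For $4<p\le8$, the bound of \cite{GLPT} has the form $C(M^2/N+(n/N)^{(p-4-2\eps)/p})$.

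The best earlier result we know is due to Tikhomirov \cite{Ti}. For i.i.d.\ centered isotropic vectors with bounded $p$-th moments of marginals, $p>2$, and for $N\ge2n$, he proved that with probability at least $1-1/n$,
\begin{equation}\label{tikh}
 S\le C\Big(\frac{M^2}{N}+\Big(\frac nN\Big)^{1-2/p}\ln^4\frac Nn+\Big(\frac nN\Big)^{1-2/\min(p,4)}\Big),
\end{equation}
where $C$ depends on $p$ and on the moment bound. This gives the Bai--Yin rate for $p>4$. In the same range, dimension-free versions were proved by Abdalla and Zhivotovskiy \cite{AZ} and by Jirak, Minsker, Shen and Wahl \cite{JMSW}. Tikhomirov raised the question of removing the logarithm from (\ref{tikh}), and the case $p=4$ is recorded in \cite[Remark 1]{AZ} as open even for isotropic vectors.

Our main theorem shows that for bounded vectors the Bai--Yin rate holds at $p=4$, and in fact for every $p>2$.

\begin{theorem}\label{cov}
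Assume (\ref{strong}) for some $p\in(2,4]$, and let $\E M^2\le K^2n$, where $K>0$. Then
\begin{equation}\label{covbound}
 \E S\le C_p\Big(K^2\,\frac nN+K^{2-p/2}\sqrt{\frac nN}\Big).
\end{equation}
If $M\le K\sqrt n$ almost surely, then for every $b\ge1$ the same bound, with $C_{p,b}$ in place of $C_p$, holds for $S$ with probability at least $1-n^{-b}$.
\end{theorem}

For example, if $p=3$ and $K$ is fixed, then (\ref{tikh}) gives $(n/N)^{1/3}\ln^4(N/n)$, whereas (\ref{covbound}) gives $(n/N)^{1/2}$. Under (\ref{strong}) one always has $\E M^2\le N^{2/p}n$, and (\ref{covbound}) is optimal for all $n\ge2$ and $1\le K\le N^{1/p}$.

The next theorem removes the logarithm from (\ref{tikh}) without any assumption on $M$, and replaces the dimension by a moment of the norm. The choice $r=n$ is always admissible.

\begin{theorem}\label{free}
Assume (\ref{strong}) for some $p\in(2,4]$, and let $r\ge1$ satisfy $\E|X_i|^p\le r^{p/2}$ for all $i$. For every $b\ge1$, with probability at least $1-r^{-b}$,
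$$
 S\le C_{p,b}\Big(\frac{M^2}{N}+\Big(\frac rN\Big)^{1-2/p}\Big).
$$
Moreover, $\E S\le C_p\big(\E M^2/N+(r/N)^{1-2/p}\big)$.
\end{theorem}

Suppose that the $X_i$ are copies of a vector $X$ with $\Sigma=\E XX^\top\neq0$ and $\E\la X,a\ra^4\le L^4\la\Sigma a,a\ra^2$ for all $a$. Applying the theorem to $X_i/(L\|\Sigma\|^{1/2})$ gives
$$
 \E S\le C\Big(\frac{\E M^2}{N}+L^2\|\Sigma\|\sqrt{\frac rN}\Big),\qquad r=\frac{\tr\Sigma}{\|\Sigma\|}.
$$
The hypotheses of Theorem~\ref{free} are preserved by truncation of the vectors. Hence \cite[Theorem 2]{AZ} holds for $p=4$, which answers the question mentioned above.

All three theorems rest on an estimate for norms of submatrices, Theorem~\ref{sub}. The use of such norms goes back to \cite{Bo,ALPT1}. In \cite{MP,GLPT,Ti} they are bounded by chaining over nets of sparse vectors, and the union bound over supports causes the losses described above. We show instead that a single submatrix of large norm produces a factorial number of sequences of columns in which each column is correlated with a combination of the preceding ones. In a first moment estimate, this factorial offsets the cost of choosing the columns. Theorem~\ref{cov} requires a second ingredient. We smooth the largest eigenvalue with a power of the resolvent, and use Theorem~\ref{sub} only for the few columns whose removal changes the resolvent substantially.

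The letters $C,c$ stand for positive constants that may change at each occurrence. Subscripts list the parameters on which they depend. We make no attempt to optimize the dependence on $p$.

Section~\ref{s:sub} states the estimate for submatrices. Sections~\ref{s:rip} and~\ref{s:cov} derive from it the results on RIP and on covariance matrices. The estimate itself is proved in Section~\ref{s:proof}, and Section~\ref{s:opt} contains the matching examples.

\section{Norms of submatrices}\label{s:sub}

We write $|\cdot|$ for both the Euclidean norm and cardinality, and $\|\xi\|_q$ for the $L_q$ norm of a random variable. If (\ref{strong}) holds, then diagonalization and Minkowski's inequality give
\begin{equation}\label{mink}
 \|\la\rho X_i,X_i\ra\|_{p/2}\le\tr\rho
\end{equation}
for every fixed positive semidefinite matrix $\rho$. In particular $\E|X_i|^p\le n^{p/2}$.

Let $Q$ be the Gram matrix $A^\top A$ with its diagonal replaced by zeros, and let $Q_I$ be its principal submatrix indexed by $I$. The two parameters of \cite{GLPT} are
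$$
 A_k=\max_{|I|\le k}\|A^I\|,\qquad B_k^2=\max_{|I|\le k}\|Q_I\|.
$$
We allow $k>N$ and set $A_0=0$. Passing to transposes, we have
\begin{equation}\label{dual}
 A_k^2=\max_{|I|\le k}\ \sup_{a\in S^{n-1}}\sum_{i\in I}\la X_i,a\ra^2 .
\end{equation}
Also $B_2^2=\max_{i\ne j}|\la X_i,X_j\ra|\le M^2$, and for $k\ge1$,
\begin{equation}\label{easy}
 B_k^2\le(k-1)B_2^2,\qquad B_k^2\le A_k^2\le M^2+B_k^2 .
\end{equation}
The first inequality follows by bounding row sums. The others hold because $Q_I$ is the difference of two positive semidefinite matrices, of norms $\|A^I\|^2$ and $\max_{i\in I}|X_i|^2\le\|A^I\|^2$.

The following is our main technical result. It is proved in Section~\ref{s:proof}.

\begin{theorem}\label{sub}
For every $p>2$ there is a constant $D_p$ with the following property. Assume (\ref{weak}) with $\tau=1$. Let $1\le s\le k$ be integers, let $u\ge1$, and put
$$
 \gamma=\frac{p-2}{4},\qquad \Delta=D_p\,u\sqrt k\Big(\frac Nk\Big)^{1/p},\qquad
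 W_k=\sum_{i=1}^N\p\big(|X_i|\ge (N/k)^{1/p}\big).
$$
Then, with probability at least $1-W_k\,u^{-ps}(s/(ek))^{\gamma s}$,
$$
 A_k\le 2\sqrt s\,M+\Delta\qquad\text{and}\qquad
 B_k^2\le\max\big\{4(s-1)B_2^2,\ \Delta(M+\Delta)\big\}.
$$
\end{theorem}

The corresponding result in \cite[Section 2]{GLPT} requires $p>4$ and has $(N/k)^{\sigma/p}$, $\sigma>2$, in place of $(N/k)^{1/p}$.

For RIP the trivial bound $W_k\le N$ will be enough. For covariance matrices we need a probability that does not deteriorate with $N$, and a moment of $|X_i|$ provides it. For $T>0$ let
$$
 \Pi(T)=\sup_{a\in S^{n-1}}\sum_{i=1}^N\big(\la X_i,a\ra^2-T\big)_+ .
$$

\begin{cor}\label{allk}
Assume (\ref{strong}) with $p>2$, and let $r\ge1$ satisfy $\E|X_i|^p\le r^{p/2}$ for all $i$. Let $\beta>0$, $b\ge1$ and $\kappa=r^\beta$. There are a constant $C=C_{p,\beta,b}$ and a random variable $U\ge0$ such that $\E U^{p/2}\le C$, $\p(U>C)\le r^{-b}/2$, and
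\begin{equation}\label{Aall}
 A_k^2\le CM^2+U(k+\kappa)^{1-2/p}N^{2/p}\qquad\text{for all integers }k\ge0 .
\end{equation}
Furthermore, for $T=(N/\kappa)^{2/p}$,
\begin{equation}\label{peak}
 \Pi(T)\le CM^2+(1+U^{p/2})\,\kappa T .
\end{equation}
\end{cor}

\begin{proof}
Fix an integer $s\ge2$ with $\gamma s\ge3+(p/2+b)/\beta$, and define
$$
 U=\sup_{k\ge\kappa}\frac{(A_k^2-8sM^2)_+}{k^{1-2/p}N^{2/p}} .
$$
The terms with $k<s$ vanish by (\ref{easy}). For $k\ge\kappa$, Markov's inequality gives $W_k\le kr^{p/2}$, and so $W_kk^{-\gamma s}\le k^{-2}r^{-b}$. Summing the probabilities in Theorem~\ref{sub} over $k$, we get
$$
 \p(U>2D_p^2u^2)\le 2s^{\gamma s}u^{-ps}r^{-b}\qquad(u\ge1).
$$
Since $s\ge2$, both assertions about $U$ follow. Inequality (\ref{Aall}) is immediate for $k=0$ and for $k\ge\kappa$. For $1\le k<\kappa$ use $A_k\le A_{\lceil\kappa\rceil}$ and $\lceil\kappa\rceil\le k+\kappa$.

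Finally, $\Pi(T)\le\max_{k\ge0}(A_k^2-kT)$ by (\ref{dual}), and
$$
 U(k+\kappa)^{1-2/p}N^{2/p}=T(k+\kappa)^{1-2/p}(U^{p/2}\kappa)^{2/p}\le T(k+\kappa+U^{p/2}\kappa).
$$
This proves (\ref{peak}).
\end{proof}

\section{Restricted Isometry Property}\label{s:rip}

Separating the diagonal of the Gram matrix gives
\begin{equation}\label{split}
 \delta_m(A/\sqrt n)\le\frac{B_m^2}{n}+\max_{i\le N}\Big|\frac{|X_i|^2}{n}-1\Big| .
\end{equation}
Here is the detailed form of Theorem~\ref{RIP}.

\begin{theorem}\label{RIPfull}
Under the assumptions of Theorem~\ref{RIP}, suppose that the number $m$ in (\ref{defm}) is positive. Then for every integer $s\ge1$,
$$
 \p\big(\delta_m(A/\sqrt n)>\theta\big)\le P(\theta/2)
 +\p\Big(B_2^2>\frac{\theta n}{8s},\ M^2\le2n\Big)
 +N\Big(\frac{s}{em}\Big)^{(p-2)s/4}.
$$
\end{theorem}

\noindent{\bf Remark.}
Fix $p,\theta,\tau$ and $\eps>0$, and let $N\le n^{p/2-\eps}$. Then $m$ grows at least as a power of $n$, and the last term is $O(1/n)$ for a suitable $s=s(p,\eps)$. In this range, therefore, RIP of order $m$ follows once the lengths and the pairwise inner products of the columns are controlled.

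\begin{proof}[Proof of Theorems~\ref{RIPfull} and~\ref{RIP}]
If $s\le m$, apply Theorem~\ref{sub} to the vectors $\tau^{-1/p}X_i$ with $k=m$ and $u=1$. Outside an event of probability at most $N(s/(em))^{\gamma s}$,
$$
 B_m^2\le\max\{4sB_2^2,\ \Delta(M+\Delta)\},\qquad \Delta=D_p\,m^{1/2-1/p}(\tau N)^{1/p}.
$$
If $s>m$, this inequality always holds, by (\ref{easy}). Choose $c_p\le1$ in (\ref{defm}) so that $\Delta\le\theta\sqrt n/4$. Outside an event of probability $P(\theta/2)$, the last term of (\ref{split}) is at most $\theta/2$. In that case $M^2\le2n$, and hence $\Delta(M+\Delta)\le\theta n/2$. If also $B_2^2\le\theta n/(8s)$, then $B_m^2\le\theta n/2$. This proves Theorem~\ref{RIPfull}.

Theorem~\ref{RIP} is trivial if $m=0$. Otherwise take $s=2$. As $m$ is at least half of the number rounded down in (\ref{defm}),
$$
 Nm^{-(p-2)/2}\le C_p\,\tau N^2(\theta\sqrt n)^{-p}.
$$
For $i\ne j$, conditioning on $X_j$ and using (\ref{weak}), we obtain
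$$
 \p\big(|\la X_i,X_j\ra|>\theta n/16,\ |X_j|^2\le2n\big)\le C_p\,\tau(\theta\sqrt n)^{-p}.
$$
It remains to sum over all pairs.
\end{proof}

\section{Approximating the covariance matrix}\label{s:cov}

We begin with a smooth substitute for the projection onto the top eigenvector of a symmetric matrix. It comes from the barrier method of Batson, Spielman and Srivastava \cite{BSS}, which was applied to covariance estimation in \cite{SV}. Higher powers of the resolvent were used for spectral sparsification in \cite{ALO,LS}.

Fix an integer $q\ge1$ and a number $h>0$. For a symmetric $n\times n$ matrix $Z$, let $v(Z)$ be the unique $v>\lambda_{\max}(Z)$ with $\tr(v-Z)^{-q}=nh^{-q}$. Then
$$
 \rho(Z)=\frac{h^q}{n}\,(v(Z)-Z)^{-q}
$$
is positive definite and has trace one.

\begin{lemma}\label{soft}
For every symmetric $Z$ one has $\lambda_{\max}(Z)\le h+\tr(\rho(Z)Z)$. Moreover, for $x\in\R^n$ let
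$$
 f(t)=\la\rho(Z+txx^\top)x,x\ra,\qquad V=|x|^{2-2/q}(nf(0))^{1/q}.
$$
If $V\le h/(2q)$, then $f(1)-f(-1)\le 3q\,f(0)V/h$.
\end{lemma}

\begin{proof}
Let $R=(v(Z)-Z)^{-1}$. Since $\tr(hR)^q=n$, H\"older's inequality gives $\tr(hR)^{q-1}\le n$. Thus
$$
 \tr(\rho(Z)Z)=v(Z)-\frac hn\tr(hR)^{q-1}\ge\lambda_{\max}(Z)-h .
$$

For the second assertion we may assume $x\ne0$, so that $f>0$. Now write $v=v(Z+txx^\top)$ and $R=(v-Z-txx^\top)^{-1}$. Both are smooth in $t$ by the implicit function theorem, and $R'=Rxx^\top R-v'R^2$. As $\tr R^q$ is constant, $v'=\la R^{q+1}x,x\ra/\tr R^{q+1}\ge0$. Therefore
\begin{align*}
 \la R^qx,x\ra'&=\sum_{j=1}^q\la R^jx,x\ra\la R^{q+1-j}x,x\ra-qv'\la R^{q+1}x,x\ra\\
 &\le q\,|x|^{2-2/q}\la R^qx,x\ra^{1+1/q},
\end{align*}
where we used $\la R^jx,x\ra\le|x|^{2-2j/q}\la R^qx,x\ra^{j/q}$ for $1\le j\le q$. In terms of $f$, this says
$$
 (f^{-1/q})'\ge-|x|^{2-2/q}n^{1/q}/h .
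$$
Put $\delta=V/h\le1/(2q)$. Integrating over $[0,1]$ and over $[-1,0]$ yields
$$
 \frac{f(1)}{f(0)}\le(1-\delta)^{-q}\le1+2q\delta,\qquad
 \frac{f(-1)}{f(0)}\ge(1+\delta)^{-q}\ge1-q\delta ,
$$
and the claim follows.
\end{proof}

For the probability estimate in Theorem~\ref{cov} we use Talagrand's inequality \cite{Ta} in the following form (see \cite{KR} for variables that are not identically distributed). Let $\mathcal F$ be a countable family of measurable functions with values in $[0,T]$ such that $\sum_i\operatorname{Var}f(X_i)\le w$ for all $f\in\mathcal F$. Then $F=\sup_{f\in\mathcal F}|\sum_i(f(X_i)-\E f(X_i))|$ satisfies
\begin{equation}\label{tal}
 \p\big(F>C(\E F+\sqrt{wt}+Tt)\big)\le e^{-t}\qquad(t\ge1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{cov}]
{\bf Step 1. The expectation for bounded vectors.}
Assume that $M\le L:=K\sqrt n$ almost surely. Put
$$
 \kappa=n^{p/2-1},\qquad G=K^{2-p/2}\sqrt{nN}=\sqrt{\kappa NL^{4-p}},\qquad
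 T=\min\{L^2,(N/\kappa)^{2/p}\}.
$$
We must show that $N\,\E S\le C_p(L^2+G)$. Since $\kappa T^{p/2}\le N$ and $T^{2-p/2}\le L^{4-p}$,
\begin{equation}\label{kT}
 \kappa T\le G .
\end{equation}

Let $Z=\sum_i\eps_iX_iX_i^\top$, where the $\eps_i$ are independent random signs, independent of the $X_i$. By symmetrization, $N\,\E S\le2\E\|Z\|$. Every eigenvalue of $Z$ is within $\lambda_{\max}(Z)+\lambda_{\max}(-Z)$ of the entry $Z_{11}$, and $\E Z_{11}^2\le NL^{4-p}\le G^2$. Hence
\begin{equation}\label{symm}
 N\,\E S\le4\,\E\lambda_{\max}(Z)+2G .
\end{equation}

We use Lemma~\ref{soft} with $q=\lceil2/(p-2)\rceil$ and $h=2qG$. Define
$$
 Z^{(i)}=Z-\eps_iX_iX_i^\top,\qquad f_i(t)=\la\rho(Z^{(i)}+tX_iX_i^\top)X_i,X_i\ra,
$$
$$
 \xi_i=f_i(0),\qquad V_i=|X_i|^{2-2/q}(n\xi_i)^{1/q},\qquad J=\{i:V_i>G\}.
$$
Then $\tr(\rho(Z)Z)=\sum_i\eps_if_i(\eps_i)$. Since $\rho(Z)$ is a convex combination of rank one orthogonal projections, (\ref{dual}) gives
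$$
 \sum_{i\in J}\eps_if_i(\eps_i)\le\sum_{i\in J}\la\rho(Z)X_i,X_i\ra\le A_{|J|}^2 .
$$
Neither the function $f_i$ nor $V_i$ depends on $\eps_i$. Averaging over $\eps_i$ first and applying Lemma~\ref{soft}, we get
$$
 \E\,\eps_if_i(\eps_i)\mathbf 1_{\{V_i\le G\}}
 =\frac12\,\E\,(f_i(1)-f_i(-1))\mathbf 1_{\{V_i\le G\}}\le\frac{\E\,\xi_iV_i}{G}.
$$
Consequently
\begin{equation}\label{three}
 \E\lambda_{\max}(Z)\le2qG+\frac1G\sum_{i=1}^N\E\,\xi_iV_i+\E A_{|J|}^2 .
\end{equation}

Let $y_i=|X_i|^2/n\le K^2$. As $Z^{(i)}$ is independent of $X_i$, (\ref{mink}) shows that $\E\xi_i^{p/2}\le1$ and $\E y_i^{p/2}\le1$. Let $\sigma=p/(p-2)$ be the exponent conjugate to $p/2$. We have $\sigma/q\le p/2\le\sigma$, by the choice of $q$ and because $p\le4$. Thus
$$
 (V_i/n)^\sigma=y_i^{\sigma-\sigma/q}\xi_i^{\sigma/q}\le K^{2\sigma-p}\,y_i^{p/2-\sigma/q}\xi_i^{\sigma/q},
$$
and H\"older's inequality gives $\|V_i\|_\sigma\le nK^{4-p}=G^2/N$. By the inequalities of H\"older and Markov,
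\begin{equation}\label{two}
 \sum_{i=1}^N\E\,\xi_iV_i\le G^2,\qquad \E|J|\le N(G/N)^\sigma .
\end{equation}
The second bound is equivalent to $(\E|J|)^{1-2/p}N^{2/p}\le G$.

It remains to estimate the last term of (\ref{three}). Suppose first that $T=L^2$. Since $\xi_i\le|X_i|^2$ and $1/q\le p/2-1$, we have $V_i\le n^{1/q}L^2\le\kappa T\le G$, so $J$ is empty. Otherwise $\kappa^{1-2/p}N^{2/p}=\kappa T\le G$. We then apply Corollary~\ref{allk} with $r=n$, $\beta=p/2-1$ and $b=1$. Inequality (\ref{Aall}) holds for all $k$ simultaneously, so we may take $k=|J|$. By H\"older's inequality,
$$
 \E A_{|J|}^2\le C_pL^2+\|U\|_{p/2}\,(\E|J|+\kappa)^{1-2/p}N^{2/p}\le C_p(L^2+G).
$$
Together with (\ref{symm}), (\ref{three}) and (\ref{two}), this completes Step 1.

\smallskip\noindent
{\bf Step 2. The probability for bounded vectors.}
Keep the notation of Step 1. Let $F$ be the supremum in (\ref{tal}) for the functions $\min\{\la\cdot,a\ra^2,T\}$, with $a$ in a countable dense subset of $S^{n-1}$. Then
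$$
 |NS-F|\le\Pi(T)+\E\Pi(T).
$$
If $T=L^2$, then $\Pi(T)=0$. Otherwise (\ref{peak}) and (\ref{kT}) show that $\E\Pi(T)\le C_p(L^2+G)$, and that $\Pi(T)\le C_{p,b}(L^2+G)$ with probability at least $1-n^{-b}/2$. In both cases $\E F\le C_p(L^2+G)$ by Step 1. In (\ref{tal}) we may take $w=NL^{4-p}=G^2/\kappa$. Choose $t=C_{p,b}\,\kappa$ so that $e^{-t}\le n^{-b}/2$. By (\ref{kT}), $\sqrt{wt}+Tt\le C_{p,b}G$. This proves the second assertion of the theorem.

\smallskip\noindent
{\bf Step 3. Unbounded vectors.}
Now assume only that $\E M^2\le K^2n$, and let $L^2=2K^2n$, so that $\p(M\le L)\ge1/2$. Step 1 applies to the vectors $X_i\mathbf 1_{\{|X_i|\le L\}}$. The events $\{|X_i|>L,\ \max_{j\ne i}|X_j|\le L\}$ are disjoint, so by independence
$$
 \E M^2\ge\frac12\sum_{i=1}^N\E|X_i|^2\mathbf 1_{\{|X_i|>L\}} .
$$
The discarded parts thus contribute at most $4K^2n$ to $N\,\E S$, and (\ref{covbound}) follows.
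\end{proof}

For Theorem~\ref{free} we separate large and small values of the marginals, as in \cite{AZ}. The small values are handled by the Gaussian smoothing argument of Catoni and Giulini \cite{CG} and Zhivotovskiy \cite{Zh}, which we give in the form needed for $p\le4$. The new input is (\ref{peak}).

\begin{proof}[Proof of Theorem~\ref{free}]
Let $T=(N/r)^{2/p}$, so that $NT^{-p/2}=r$, and let $t=(b+2)r$. We must show that $NS\le C_{p,b}(M^2+rT)$ with the stated probability.

Let $\psi$ be the nearest point map from $\R$ to $[-4T,4T]$. Let $g,g'$ be independent centered Gaussian vectors with covariance $r^{-1}\mathrm{Id}$, independent of the $X_i$. Note that $\E|\la X_i,g\ra|^p\le3$. For $a\in S^{n-1}$ and $x\in\R^n$ put
$$
 \phi_a(x)=\E\,\psi\big(\la x,a+g\ra\la x,a+g'\ra\big),\qquad
 \chi(x)=\E\big(\la x,g\ra^2-T\big)_+ .
$$
The argument of $\psi$ has mean $\la x,a\ra^2$. Using $|yz|\le(y^2+z^2)/2$ and convexity, we find
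$$
 |\la x,a\ra^2-\phi_a(x)|\le\E\big(\la x,a+g\ra^2-4T\big)_+\le2\big(\la x,a\ra^2-T\big)_++2\chi(x).
$$
Since $(y^2-T)_+\le|y|^pT^{1-p/2}$, we have $\sum_i\E(\la X_i,a\ra^2-T)_+\le rT$ and $\sum_i\E\chi(X_i)\le3rT$. Therefore
\begin{equation}\label{dec}
 NS\le F+2\Pi(T)+2\sum_{i=1}^N\chi(X_i)+8rT,
\end{equation}
where now $F=\sup_{a\in S^{n-1}}|\sum_i(\phi_a(X_i)-\E\phi_a(X_i))|$.

By Corollary~\ref{allk} with $\beta=1$, we have $\Pi(T)\le C_{p,b}(M^2+rT)$ with probability at least $1-r^{-b}/2$.

Next, the variables $\omega_i=\min\{1,\chi(X_i)/T\}$ are independent, and $e^{\omega_i}\le1+2\omega_i$. Hence $\E\exp(\sum_i\omega_i)\le e^{6r}$. As $\chi(X_i)\le M^2/r$, with probability at least $1-e^{-t}$ we have
$$
 \sum_i\chi(X_i)\le(T+M^2/r)\sum_i\omega_i\le(T+M^2/r)(6r+t).
$$

To bound $F$, for $(y,y')\in\R^{2n}$ set
$$
 \zeta_i=\frac{\psi(\la X_i,y\ra\la X_i,y'\ra)}{4T},\qquad
 \Phi_\pm(y,y')=\sum_{i=1}^N\big(\pm(\zeta_i-\E\zeta_i)-\E\zeta_i^2\big).
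$$
Since $|\zeta_i|\le1$ and $e^z\le1+z+z^2$ on $[-1,1]$, we have $\E e^{\Phi_\pm(y,y')}\le1$. Let $\mu_a$ be the law of $(a+g,a+g')$. By Fubini's theorem and Markov's inequality, with probability at least $1-2e^{-t}$ both integrals $\int e^{\Phi_\pm}d\mu_0$ are at most $e^t$. On this event Jensen's inequality gives, for all $a\in S^{n-1}$,
$$
 \int\Phi_\pm\,d\mu_a\le t+\int\ln\frac{d\mu_a}{d\mu_0}\,d\mu_a=t+r .
$$
Because $p\le4$, we have $\zeta_i^2\le|\zeta_i|^{p/2}$, and so by the Cauchy--Schwarz inequality
$$
 \int\E\zeta_i^2\,d\mu_a\le(4T)^{-p/2}\,\E|\la X_i,a+g\ra|^p\le2T^{-p/2}.
$$
It follows that $F\le4T(t+3r)$. Since $3e^{-t}\le r^{-b}/2$, inserting the three estimates into (\ref{dec}) proves the first assertion.

That assertion remains valid with any $r'\ge r$ in place of $r$. Taking $b=2$, we see that $Y=N(S/C_{p,2}-M^2/N)_+^{p/(p-2)}$ satisfies $\p(Y>r')\le (r')^{-2}$ for all $r'\ge r$. Thus $\E Y\le2r$, and Jensen's inequality gives the bound on $\E S$.
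\end{proof}

\section{The proof of Theorem~\ref{sub}}\label{s:proof}

\subsection{Extremal submatrices}

The next lemma is deterministic. It concerns matrices whose norm drops by a definite amount on every proper principal submatrix. Its first step, bounding the coordinates of an eigenvector from below by deleting one index, is a familiar device in spectral graph theory (see, e.g., \cite{Ni}). For a vector $z$ and a set $E$, let $z_E$ be the vector that equals $z$ on $E$ and vanishes elsewhere.

\begin{lemma}\label{many}
Let $H$ be a symmetric matrix with zero diagonal, indexed by a set $I$ of cardinality $\ell\ge2$. Let $\lambda=\|H\|>0$, $\eta\in(0,1]$ and $m=\lfloor\ell/2\rfloor$. Assume that
\begin{equation}\label{extr}
 \|H_E\|\le\lambda\big(1-\eta(1-|E|/\ell)\big)\qquad\text{for all }E\subset I .
\end{equation}
Then there is $z\in(\mathbb Z\setminus\{0\})^I$ with $|z|^2\le96m/\eta^3$ and with the following property. For every $i_0\in I$ there are at least $m!\,(\eta^3/384)^m$ sequences $(i_1,\dots,i_m)$ in $I$ such that $i_0,\dots,i_m$ are distinct and, with $E_j=\{i_0,\dots,i_{j-1}\}$,
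\begin{equation}\label{chain}
 |(Hz_{E_j})_{i_j}|\ge\frac{\eta^2\lambda\sqrt j}{16\,\ell}\,|z_{E_j}|\qquad(1\le j\le m).
\end{equation}
\end{lemma}

\begin{proof}
Replacing $H$ by $-H$ if necessary, choose a unit vector $a$ with $Ha=\lambda a$. For $E=I\setminus\{i\}$ we have $\la Ha_E,a_E\ra=\lambda(1-2a_i^2)$, because $H_{ii}=0$. By (\ref{extr}) this is at most $\lambda(1-\eta/\ell)$. Hence
\begin{equation}\label{flat}
 a_i^2\ge\frac{\eta}{2\ell}\qquad(i\in I).
\end{equation}
Let $d=(\eta/4)\sqrt{\eta/(2\ell)}$, $z_i=\operatorname{sign}(a_i)\lfloor|a_i|/d\rfloor$ and $y=dz$. By (\ref{flat}),
$$
 1-\eta/4\le y_i/a_i\le1 .
$$
In particular $z_i\ne0$. Since $\ell\le3m$, we also have $|z|^2\le d^{-2}=32\ell/\eta^3\le96m/\eta^3$.

Define a probability measure on $I$ by $\nu(E)=\sum_{i\in E}a_i^2$. Let $|E|=j$, where $1\le j\le m$. Then $|y_E|\le|a_E|=\sqrt{\nu(E)}$. The eigenvalue equation and (\ref{extr}) give, respectively,
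$$
 \la Hy_E,a\ra=\lambda\la y_E,a\ra\ge(1-\eta/4)\lambda\nu(E),\qquad
 \la Hy_E,a_E\ra\le(1-\eta/2)\lambda\nu(E).
$$
Subtracting, we get $\sum_{i\notin E}a_i(Hy_E)_i\ge\eta\lambda\nu(E)/4$. Put
$$
 \Gamma(E)=\big\{i\in I\setminus E:\ a_i(Hy_E)_i\ge\eta\lambda\nu(E)\,a_i^2/8\big\}.
$$
The indices outside $\Gamma(E)$ contribute at most $\eta\lambda\nu(E)/8$ to the last sum. Therefore
$$
 \frac{\eta\lambda\nu(E)}{8}\le\sum_{i\in\Gamma(E)}a_i(Hy_E)_i\le\lambda\sqrt{\nu(E)\,\nu(\Gamma(E))},
$$
and by (\ref{flat}),
\begin{equation}\label{expand}
 \nu(\Gamma(E))\ge\frac{\eta^2}{64}\,\nu(E)\ge\frac{\eta^3j}{128\,\ell}.
\end{equation}
Moreover, again by (\ref{flat}), every $i\in\Gamma(E)$ satisfies
\begin{equation}\label{good}
 |(Hy_E)_i|\ge\frac{\eta\lambda}{8}\,|y_E|\sqrt{\nu(E)}\,|a_i|\ge\frac{\eta^2\lambda\sqrt j}{16\,\ell}\,|y_E| .
\end{equation}

Starting from $i_0$, choose $i_1,\dots,i_m$ successively at random, taking $i_j$ according to $\nu$ conditioned on $\Gamma(E_j)$. Every resulting sequence has distinct terms and satisfies (\ref{chain}), by (\ref{good}). Since $\sum_ja_{i_j}^2\le1$, the arithmetic-geometric mean inequality and (\ref{expand}) bound its probability by
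$$
 \prod_{j=1}^m\frac{a_{i_j}^2}{\nu(\Gamma(E_j))}\le\frac1{m^m}\cdot\frac{(128\,\ell/\eta^3)^m}{m!}\le\frac{(384/\eta^3)^m}{m!}.
$$
These probabilities add up to one, which gives the required number of sequences.
\end{proof}

\subsection{Counting correlated sequences}

Fix an integer $m\ge1$ and numbers $\eta\in(0,1]$, $t>0$, and let $k$ be as in Theorem~\ref{sub}. Call a sequence $(i_0,\dots,i_m)$ of distinct indices an \emph{$(m,\eta,t)$-chain} if $|X_{i_0}|\ge(N/k)^{1/p}$ and there are nonzero integers $\zeta_0,\dots,\zeta_{m-1}$ with $\sum_l\zeta_l^2\le96m/\eta^3$ such that
\begin{equation}\label{defchain}
 |\la X_{i_j},Y_j\ra|>t\sqrt{j/m}\,|Y_j|\quad(1\le j\le m),\qquad\text{where } Y_j=\sum_{l<j}\zeta_lX_{i_l}.
\end{equation}
Sequences that start at a long vector, with each term correlated with the previous one, already appear in Tikhomirov's coloring argument \cite[Section 3]{Ti}. Here each term is tested against a combination of all its predecessors.

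\begin{lemma}\label{few}
Under (\ref{weak}) with $\tau=1$, the expected number of $(m,\eta,t)$-chains is at most
$$
 W_k\big(48\,e^{p/2}\eta^{-3/2}Nt^{-p}\big)^m .
$$
\end{lemma}

\begin{proof}
With $\alpha=\eta^3/96$, the number of admissible vectors $\zeta$ is at most
$$
 e^m\Big(\sum_{x\in\mathbb Z\setminus\{0\}}e^{-\alpha x^2}\Big)^m\le\big(e\sqrt{\pi/\alpha}\big)^m\le(48\,\eta^{-3/2})^m .
$$
Fix $\zeta$ and the indices. Conditionally on $X_{i_0},\dots,X_{i_{j-1}}$, the $j$-th inequality in (\ref{defchain}) has probability at most $(t\sqrt{j/m})^{-p}$; it cannot hold if $Y_j=0$. The product of these bounds is $t^{-pm}(m^m/m!)^{p/2}\le(e^{p/2}t^{-p})^m$. Summation over $i_1,\dots,i_m$ contributes a factor of at most $N^m$, and summation over $i_0$ contributes the factor $W_k$.
\end{proof}

\subsection{Estimating $A_k$ and $B_k$}

\begin{proof}[Proof of Theorem~\ref{sub}]
Consider the event
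$$
 \Omega=\big\{B_k^2>\max\{4(s-1)B_2^2,\ \Delta A_k\}\big\}.
$$
Both conclusions of the theorem hold outside $\Omega$. Indeed, if $B_k^2\le4(s-1)B_2^2$, then $A_k^2\le4sM^2$ by (\ref{easy}). If $B_k^2\le\Delta A_k$, then $A_k^2\le M^2+\Delta A_k$, so $A_k\le M+\Delta$ and $B_k^2\le\Delta(M+\Delta)$. It remains to bound $\p(\Omega)$.

Let $\eps=\gamma/(2p+9/2)\in(0,1)$. For $2\le\ell\le k$ define the deterministic numbers
$$
 m_\ell=\lfloor\ell/2\rfloor,\qquad \eta_\ell=\frac\eps2\Big(\frac\ell k\Big)^\eps,\qquad
 t_\ell=\frac{\eta_\ell^2\,\Delta}{64\sqrt\ell}.
$$

Suppose that $\Omega$ occurs. Let $w(j)=1+(j/k)^\eps$, and choose $I$ to maximize $\|Q_I\|/w(|I|)$ among all sets with $|I|\le k$. Write $\ell=|I|$ and $\lambda=\|Q_I\|$. Since $1\le w\le2$,
\begin{equation}\label{lam}
 \lambda\ge B_k^2/2>\max\{2(s-1)B_2^2,\ \Delta A_k/2\}.
\end{equation}
As $\lambda\le(\ell-1)B_2^2$, this forces $\ell\ge2s$. As $A_k\ge\sqrt\lambda$, it also gives $\lambda>\Delta^2/4\ge k(N/k)^{2/p}$, provided that $D_p\ge2$. But $\lambda\le k\max_{i\in I}|X_i|^2$, so some $i_0\in I$ satisfies $|X_{i_0}|\ge(N/k)^{1/p}$.

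For $0\le j\le\ell$, concavity gives $1-(j/\ell)^\eps\ge\eps(1-j/\ell)$, and hence
$$
 w(j)/w(\ell)\le1-\eta_\ell(1-j/\ell).
$$
By the choice of $I$, the matrix $H=Q_I$ thus satisfies (\ref{extr}) with $\eta=\eta_\ell$. Take $z$ and any sequence provided by Lemma~\ref{many}, and put $\zeta_l=z_{i_l}$. Then $(Hz_{E_j})_{i_j}=\la X_{i_j},Y_j\ra$ and $|Y_j|\le A_k|z_{E_j}|$. By (\ref{chain}), (\ref{lam}) and $\ell\le3m_\ell$,
$$
 |\la X_{i_j},Y_j\ra|>\frac{\eta_\ell^2\,\Delta\sqrt j}{32\,\ell}\,|Y_j|\ge t_\ell\sqrt{j/m_\ell}\,|Y_j| .
$$
We have shown that on $\Omega$ there is an $\ell\in[2s,k]$ for which the number of $(m_\ell,\eta_\ell,t_\ell)$-chains is at least $m_\ell!\,(\eta_\ell^3/384)^{m_\ell}$.

For a fixed $\ell$, Lemma~\ref{few}, Markov's inequality and $m!\ge(m/e)^m$ bound the probability of having that many chains by $W_k\,x_\ell^{m_\ell}$, where
$$
 x_\ell=\frac{C_p\,N}{\eta_\ell^{9/2}\,m_\ell\,t_\ell^p}
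 \le\frac{C_p'}{(D_pu)^p}\,\eta_\ell^{-2p-9/2}\Big(\frac\ell k\Big)^{p/2-1}
 =\frac{C_p''}{(D_pu)^p}\Big(\frac\ell k\Big)^{\gamma}.
$$
The last equality uses $p/2-1=2\gamma$ and the choice of $\eps$. The constant $C_p''$ does not depend on $D_p$. Since $\ell\le3m_\ell$, we can therefore fix $D_p$ so large that $x_\ell\le\frac14u^{-p}(m_\ell/(ek))^\gamma$. Each value of $m_\ell$ arises from at most two values of $\ell$, and $(m/(ek))^m$ is decreasing for $1\le m\le k$. Consequently
$$
 \p(\Omega)\le2W_k\sum_{s\le m\le k/2}4^{-m}u^{-pm}\Big(\frac m{ek}\Big)^{\gamma m}
 \le W_k\,u^{-ps}\Big(\frac s{ek}\Big)^{\gamma s},
$$
as required.
\end{proof}

\section{Optimality}\label{s:opt}

The first example shows that neither the sparsity in Theorem~\ref{RIP} nor the term $\Delta M$ in Theorem~\ref{sub} can be improved. The examples in \cite[Section 6]{GLPT} have i.i.d.\ entries. To obtain the dependence on $\theta$, we instead let a small fraction of the columns fall into a common subspace.

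\begin{prop}\label{optRIP}
Let $p>2$ and $33\le k\le N/2$. There is a symmetric isotropic random vector $X$ in $\R^n$, with $|X|=\sqrt n$ and $\E|\la X,a\ra|^p\le C_p$ for all $a\in S^{n-1}$, such that for independent copies $X_1,\dots,X_N$, with probability greater than $1/2$,
$$
 \delta_k(A/\sqrt n)=\frac{B_k^2}{n}\ge\min\Big\{1,\ \frac15\sqrt{\frac kn}\Big(\frac Nk\Big)^{1/p}\Big\}.
$$
In particular, if $\delta_k(A/\sqrt n)\le\theta<1$ with probability at least $1/2$, then
$$
 k\le(5\theta)^{2p/(p-2)}\,n\,(n/N)^{2/(p-2)}.
$$
\end{prop}

\begin{proof}
Let $\alpha=2k/N$ and $d=\lceil n\alpha^{2/p}\rceil$. For a nonempty $E\subset\{1,\dots,n\}$ put $Y_E=\sqrt{n/|E|}\sum_{j\in E}\eps_je_j$, with independent random signs $\eps_j$. If $d>n/2$, let $J=\{1,\dots,n\}$ and $X=Y_J$. Otherwise let $J=\{1,\dots,d\}$, and let $X$ be the mixture of $Y_J$, $Y_{J^c}$ and $Y_{\{1,\dots,n\}}$ with weights $\alpha$, $\alpha(n-d)/d$ and $1-\alpha n/d$. These weights are nonnegative because $\alpha n/d\le\alpha(n/d)^{p/2}\le1$. In both cases $X$ is isotropic, and the moment bound follows from Khintchine's inequality and $\alpha(n/d)^{p/2}\le1$. Also
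$$
 |J|\le2d\le8\max\{1,n(k/N)^{2/p}\}.
$$

By Chebyshev's inequality, with probability at least $1-2/k$ at least $k$ columns are drawn from the component $Y_J$. Condition on such a choice of components, and relabel $k$ of these columns as $X_1,\dots,X_k$. Given $X_1$, the variables $\la X_1,X_j\ra^2/n^2$, $2\le j\le k$, are independent, with mean $1/|J|$ and variance at most $2/|J|^2$. So with probability at least $1-8/(k-1)$,
$$
 \frac{B_k^4}{n^2}\ge\sum_{j=2}^k\frac{\la X_1,X_j\ra^2}{n^2}\ge\frac{k-1}{2|J|}
 \ge\min\Big\{1,\ \frac{k}{25n}\Big(\frac Nk\Big)^{2/p}\Big\}.
$$
Finally, $2/k+8/(k-1)<1/2$.
\end{proof}

The second example, a random multiple of a vector of signs, matches Theorem~\ref{cov}.

\begin{prop}\label{optcov}
Let $2<p\le4$, $n\ge2$ and $1\le K\le N^{1/p}$. There is a symmetric random vector $X$ in $\R^n$ with $|X|\le K\sqrt n$, with $\E XX^\top=\alpha\,\mathrm{Id}$ for some $\alpha\in[1,2]$, and with $\E|\la X,a\ra|^p\le6$ for all $a\in S^{n-1}$, such that for independent copies $X_1,\dots,X_N$,
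$$
 \E S\ge c\Big(K^2\,\frac nN+K^{2-p/2}\sqrt{\frac nN}\Big).
$$
\end{prop}

\begin{proof}
Let $X=\xi\,(\eps_1,\dots,\eps_n)$, where $\xi$ is independent of the signs, equals $K$ on an event of probability $K^{-p}$, and equals $1$ otherwise. The stated properties follow from $1\le\E\xi^2\le\E\xi^p\le2$ and Khintchine's inequality. The number $\nu$ of columns for which this event occurs is binomial with mean $NK^{-p}\ge1$. Thus $\p(\nu\ge1)\ge1/2$ and $\E\sqrt\nu\ge c\sqrt{NK^{-p}}$.

Put $Z_i=X_iX_i^\top-\alpha\,\mathrm{Id}$. Given $\xi_1,\dots,\xi_N$, each of the $n-1$ off-diagonal entries in the first column of $\sum_iZ_i$ is distributed as $\sum_i\eps_i\xi_i^2$. Bounding the operator norm from below by the length of this column, we get
$$
 N\,\E S\ge\sqrt{n-1}\ \E\Big|\sum_{i=1}^N\eps_i\xi_i^2\Big|\ge c\sqrt n\,K^2\,\E\sqrt\nu\ge c'K^{2-p/2}\sqrt{nN}.
$$
Two eigenvalues of $Z_i$ differ by $|X_i|^2$, so $\|Z_i\|\ge|X_i|^2/2$. By symmetrization,
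$$
 N\,\E S\ge\frac12\,\E\Big\|\sum_{i=1}^N\eps_iZ_i\Big\|\ge\frac12\,\E\max_{i\le N}\|Z_i\|\ge\frac{K^2n}{8}.
$$
The two lower bounds together prove the claim.
\end{proof}

The same example shows that the second term in Theorem~\ref{free} is sharp. Take $K^p=N/(Dn)$ with $1\le D\le N/n$. Then
$$
 \frac{M^2}{N}\le D^{-2/p}\Big(\frac nN\Big)^{1-2/p},\qquad
 \E S\ge c\sqrt D\;D^{-2/p}\Big(\frac nN\Big)^{1-2/p}.
$$
Taking $D$ to be a large constant, we see that $(n/N)^{1-2/p}$ cannot be replaced by a function of $n/N$ of smaller order, whatever constant is allowed in front of $M^2/N$.

\begin{thebibliography}{99}
\small

\bibitem{AZ} P. Abdalla and N. Zhivotovskiy, Covariance estimation: optimal dimension-free guarantees for adversarial corruption and heavy tails, J. Eur. Math. Soc. 28 (2026), 1809--1847. Numbering as in arXiv:2205.08494.

\bibitem{ALPT1} R. Adamczak, A. E. Litvak, A. Pajor and N. Tomczak-Jaegermann, Quantitative estimates of the convergence of the empirical covariance matrix in log-concave ensembles, J. Amer. Math. Soc. 23 (2010), 535--561.

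\bibitem{ALPT2} R. Adamczak, A. E. Litvak, A. Pajor and N. Tomczak-Jaegermann, Sharp bounds on the rate of convergence of the empirical covariance matrix, C. R. Math. Acad. Sci. Paris 349 (2011), 195--200.

\bibitem{ALPT3} R. Adamczak, A. E. Litvak, A. Pajor and N. Tomczak-Jaegermann, Restricted isometry property of matrices with independent columns and neighborly polytopes by random sampling, Constr. Approx. 34 (2011), 61--88.

\bibitem{ALO} Z. Allen-Zhu, Z. Liao and L. Orecchia, Spectral sparsification and regret minimization beyond matrix multiplicative updates, Proc. STOC 2015.

\bibitem{BY} Z. D. Bai and Y. Q. Yin, Limit of the smallest eigenvalue of a large dimensional sample covariance matrix, Ann. Probab. 21 (1993), 1275--1294.

\bibitem{BSS} J. Batson, D. A. Spielman and N. Srivastava, Twice-Ramanujan sparsifiers, SIAM J. Comput. 41 (2012), 1704--1721.

\bibitem{Bo} J. Bourgain, Random points in isotropic convex sets, in: Convex Geometric Analysis, MSRI Publ. 34 (1999), 53--58.

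\bibitem{CT} E. J. Cand\`es and T. Tao, Decoding by linear programming, IEEE Trans. Inform. Theory 51 (2005), 4203--4215.

\bibitem{CG} O. Catoni and I. Giulini, Dimension-free PAC-Bayesian bounds for matrices, vectors, and linear least squares regression, arXiv:1712.02747.

\bibitem{GLPT} O. Gu\'edon, A. E. Litvak, A. Pajor and N. Tomczak-Jaegermann, On the interval of fluctuation of the singular values of random matrices, J. Eur. Math. Soc. 19 (2017), 1469--1505; arXiv:1509.02322.

\bibitem{JMSW} M. Jirak, S. Minsker, Y. Shen and M. Wahl, Concentration and moment inequalities for sums of independent heavy-tailed random matrices, arXiv:2407.12948.

\bibitem{KLS} R. Kannan, L. Lov\'asz and M. Simonovits, Random walks and an $O^*(n^5)$ volume algorithm for convex bodies, Random Structures Algorithms 11 (1997), 1--50.

\bibitem{KR} T. Klein and E. Rio, Concentration around the mean for maxima of empirical processes, Ann. Probab. 33 (2005), 1060--1077.

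\bibitem{LS} Y. T. Lee and H. Sun, Constructing linear-sized spectral sparsification in almost-linear time, Proc. FOCS 2015.

\bibitem{MP} S. Mendelson and G. Paouris, On the singular values of random matrices, J. Eur. Math. Soc. 16 (2014), 823--834.

\bibitem{Ni} V. Nikiforov, A spectral condition for odd cycles in graphs, Linear Algebra Appl. 428 (2008), 1492--1498.

\bibitem{Ru} M. Rudelson, Random vectors in the isotropic position, J. Funct. Anal. 164 (1999), 60--72.

\bibitem{SV} N. Srivastava and R. Vershynin, Covariance estimation for distributions with $2+\eps$ moments, Ann. Probab. 41 (2013), 3081--3111.

\bibitem{Ta} M. Talagrand, New concentration inequalities in product spaces, Invent. Math. 126 (1996), 505--563.

\bibitem{Ti} K. Tikhomirov, Sample covariance matrices of heavy-tailed distributions, Int. Math. Res. Not. 2018, no. 20, 6254--6289; arXiv:1606.03557.

\bibitem{V} R. Vershynin, How close is the sample covariance matrix to the actual covariance matrix?, J. Theoret. Probab. 25 (2012), 655--686.

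\bibitem{Zh} N. Zhivotovskiy, Dimension-free bounds for sums of independent matrices and simple tensors via the variational principle, Electron. J. Probab. 29 (2024).

\end{thebibliography}

\end{document}
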